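# Geometric convergence of successive normalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olshen and Rajaratnam's theorem states that alternately standardizing the rows and columns of an $n\times k$ array, $n,k\ge3$, converges for almost every input. Their experiments suggest that the convergence is geometric. We prove almost-everywhere geometric convergence when $n,k$ are coprime and $|n-k|\ge40$, and for all arrays with three columns. For large Gaussian arrays of any shape with $k\le n$, we prove that with high probability the contraction factor is at most $3/(k+1)+o(1)$. We also show that convergent orbits need not converge geometrically.

## 1. Introduction

Let $3\le k\le n$. For an $n\times k$ matrix, let $R$ subtract from each row its mean and divide the row by its standard deviation. Let $C$ do the same to the columns. Variances use the number of entries as divisor. *Successive normalization* is the sequence
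$$X^{(1)}=RX^{(0)},\qquad X^{(2)}=CX^{(1)},\qquad X^{(3)}=RX^{(2)},\ \dots$$
If it converges, its limit is doubly standardized. Its *rate* per full iteration is $\limsup_t\|X^{(t)}-X^{(\infty)}\|^{2/t}$. Convergence is *geometric* if the rate is less than 1.

### Previous results

The main theorem of Olshen and Rajaratnam [1], with its argument revised in [2] and in the correction to [1], asserts convergence for Lebesgue-almost every input. It gives neither a rate nor a description of the exceptional set.

The paper [2] also asserts geometric convergence, with a ratio "uniformly $<1$". This is supported by simulations and an informal argument, and I know of no proof. Proposition 5 below shows that convergence alone does not imply geometric convergence, and that the ratio need not be uniform over inputs.

Ten Berge and Kiers [3] treated the simpler procedure of centering rows and scaling columns. The general theory of alternating projections gives geometric convergence *near* transversal or nontangential intersection points [4, 5], and local polynomial rates without transversality [6]. It does not say which points are reached from a typical input.

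### New results

**Theorem 1.** Let $n\ge k+40$. Successive normalization converges for almost every input. If also $\gcd(n,k)=1$, it converges **geometrically** for almost every input.

**Theorem 2.** Let $k=3$ and $n\ge3$. Successive normalization converges geometrically for **every** input such that the rows of $X^{(1)}$ are distinct.

**Theorem 3.** Let $X^{(0)}$ have independent standard normal entries, and fix $\varepsilon>0$. With probability tending to 1 as $n\to\infty$, uniformly in $3\le k\le n$, successive normalization converges with rate at most $3/(k+1)+\varepsilon$.

**Theorem 4.** (a) For every shape and every input for which $X^{(2)}$ is defined, all iterates are defined. The odd and even subsequences each converge, with error $O(t^{-c})$ for some $c>0$.

(b) Let $n=k$, and suppose the rows of $X^{(1)}$ are affinely independent. Then the whole sequence converges, and
$$\frac1{n^2}\sum_{i,j}\bigl(X^{(t+1)}_{ij}-X^{(t)}_{ij}\bigr)^2\le\frac2t\log\frac{n}{\Delta\sqrt{n-1}}\qquad(t\ge1).$$
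Here $\Delta$ is the geometric mean of the $n-1$ nonzero singular values of $X^{(1)}$ after its columns are centered.

**Proposition 5.** (a) If $k=3$, $n\le5$ and two rows of $X^{(1)}$ coincide, the sequence does not converge.

(b) Some $6\times3$ inputs converge, but not geometrically. For every $\vartheta<1$, a nonempty open set of $6\times3$ inputs has rate at least $\vartheta$.

The almost-everywhere conclusions also hold if one starts with columns (Lemma 9), and hence for transposed shapes. The geometric conclusion of Theorem 1 thus covers a set of shapes of density $6/\pi^2$. For shapes outside Theorems 1 and 2, I do not prove almost-everywhere geometric convergence. Theorem 3 gives it only with high probability.

The first assertion of Theorem 1 is contained in the statement of [1], but it is proved here independently. No result of [1, 2] is used. (I could not verify the step in [2, §4] that passes from equality of two expectations to an almost sure statement.)

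The main new ingredients are a second-order inequality (§4), a bound on the degeneracy of the constraints (§5), and an avoidance theorem for degenerate *global minima* (§6). The descent argument in §2 is standard [7, 8], as is the avoidance of strict saddles [9]. Section 4 is in the spirit of the Benedetto–Fickus theorem [10]. Coprimality plays a related role for tight frames in [11], and spectral gaps do so for matrix scaling in [12].

## 2. Descent, and the proof of Theorem 4

Write $X_i$ for row $i$. Bars denote averages over an index, $|\cdot|$ is the Euclidean norm, and $\circ$ is the entrywise product. Functions of vectors act entrywise. On matrices we use
$$\langle U,W\rangle=\frac1n\sum_iU_i\cdot W_i,\qquad \|U\|^2=\langle U,U\rangle .$$

Let $V=\mathbf 1^\perp\subset\mathbb R^k$, let $m=k-1$, and let $H$ be the orthogonal projection onto $V$. Put $B_\beta=H\operatorname{diag}(\beta)H$, regarded as an operator on $V$. Then
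$$\operatorname{tr}B_\beta=m\bar\beta,\qquad\text{and}\qquad \operatorname{tr}B_\beta^2=(1-2/k)|\beta|^2\ \text{ if }\beta\in V.\tag{1}$$

Let $\mathcal R$ and $\mathcal C$ be the sets of row-standardized and column-standardized matrices, and let $\mathcal D=\mathcal R\cap\mathcal C$. Both $\mathcal R$ and $\mathcal C$ are products of spheres, and $R,C$ are the nearest-point projections onto them. For $X\in\mathcal R$, let $P_i$ be the projection onto $\{\mathbf 1,X_i\}^\perp$. Let $\mathcal R^\circ\subset\mathcal R$ consist of the matrices with no constant column, and put $\Phi=R\circ C$.

For $X\in\mathcal R^\circ$, let $b\in V$ and $e$ be the vectors of column means and standard deviations. Put $\rho=\bar e$ and $B=B_{1/e}$. If $d_i$ are the row standard deviations of $CX$ and $X'=\Phi X$, then
$$B(X_i-b)=d_iX_i'.\tag{2}$$
We have $|b|^2+|e|^2=k$. Also $B^{-1}\preceq B_e$, because the inverse of a compression of a positive definite operator is at most the compression of its inverse. Therefore
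$$|b|^2\le k(1-\rho^2),\qquad \operatorname{tr}B^{-1}\le m\rho .\tag{3}$$
Our potential is the analytic function
$$f(X)=\tfrac12\|X-CX\|^2=k(1-\rho)=\tfrac12\bigl(|b|^2+|e-\mathbf 1|^2\bigr).$$

**Proof of Theorem 4(a).** Since $B\succeq k^{-1/2}I$, (3) gives
$$d_i=\frac{|B(X_i-b)|}{\sqrt k}\ge\frac{1-\sqrt{1-\rho^2}}{\sqrt k}\ge\frac{\rho^2}{2\sqrt k}.$$
The same argument applies with rows and columns exchanged. The correlations $\rho_t=\langle X^{(t)},X^{(t+1)}\rangle/k$, $t\ge1$, are positive, and they are nondecreasing by the nearest-point property. So all iterates are defined, and the $\Phi$-orbit of $X^{(1)}$ stays in a compact subset of $\mathcal R^\circ$.

Row $i$ of the gradient of $f$ on $\mathcal R$ is $P_i(X-CX)_i=d_iP_i(X_i-X_i')$. Hence
$$\|\nabla f\|\le\max_id_i\,\|X'-X\|,\qquad f(X)-f(X')\ge\langle X'-X,CX\rangle=\frac1{2n}\sum_id_i|X_i'-X_i|^2.\tag{4}$$

Let $X_*$ be an accumulation point of the orbit of $X$, and put $F_t=f(\Phi^tX)-f(X_*)\ge0$. Łojasiewicz's inequality for analytic functions gives $\theta\in[\frac12,1)$ and $c>0$ with $\|\nabla f\|\ge c|f-f(X_*)|^\theta$ near $X_*$. There, (4) and concavity yield
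$$F_t-F_{t+1}\ge c'F_t^{2\theta},\qquad F_t^{1-\theta}-F_{t+1}^{1-\theta}\ge c'\|\Phi^{t+1}X-\Phi^tX\|.\tag{5}$$

The second inequality traps the orbit near $X_*$ and gives $\|\Phi^tX-X_*\|=O(F_t^{1-\theta})$. The first gives geometric decay of $F_t$ if $\theta=\frac12$, and $F_t=O(t^{-1/(2\theta-1)})$ otherwise. Applying the smooth map $C$ handles the even iterates. ∎

The proof has three further consequences.

- The limit $X_*$ is fixed by $\Phi$, and the whole sequence converges exactly when $X_*\in\mathcal D$.
- If $X_*\in\mathcal D$, then $\sum_tf(\Phi^tX)<\infty$.
- *Stability:* an orbit that starts close enough to a point of $\mathcal D$ stays in any prescribed neighborhood of that point and converges to a point of $\mathcal D$.

**Proof of Theorem 4(b).** Regard $Z_t=HX^{(t)}H$ as an operator on $V$. By hypothesis $Z_1$ is invertible, so $X^{(1)}$ has no constant column.

A column step gives $Z_{t+1}=Z_tB$. By (3) and the AM–GM inequality, $\det B\ge\rho_t^{-m}$. Row steps are symmetric. Thus $|\det Z_t|^{1/m}$ starts at $\Delta$ and grows by a factor of at least $1/\rho_t$ at step $t$. It never exceeds $\|Z_t\|_F/\sqrt m\le n/\sqrt m$. Consequently
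$$\sum_t(1-\rho_t)\le\log\frac n{\Delta\sqrt m}.$$
The summands are nonincreasing, and the quantity to be bounded is $2(1-\rho_t)$. This proves the estimate, and convergence follows from (a). ∎

## 3. The residual map

Define $q:\mathcal R\to V\times V$ by
$$q(X)=\Bigl(\overline{X_i},\ \tfrac12\bigl(\overline{X_i\circ X_i}-\mathbf 1\bigr)\Bigr),$$
so that $\mathcal D=q^{-1}(0)$. The adjoint $L=L_X$ of $Dq(X)$ is given by
$$(L\lambda)_i=P_i(\mu+\beta\circ X_i),\qquad\lambda=(\mu,\beta)\in V\times V.$$
Since $(X-CX)_{ij}=b_j/e_j+(1-1/e_j)X_{ij}$,
$$\nabla f=L\tilde q,\qquad \tilde q=\bigl(H(b/e),\,H(\mathbf 1-1/e)\bigr).\tag{6}$$
The vector $\tilde q$ vanishes only on $\mathcal D$. For small $|q|$, entrywise Taylor expansion and (2) give, with absolute constants,
$$\tilde q=q+O(|q|^2),\qquad f=\tfrac12|q|^2+O(|q|^3),\qquad d_i=1+O(|q|).\tag{7}$$

The vectors $b,e$ are analytic functions of $q$. Expanding the formula for $\Phi$ in these variables near $\mathcal D$ gives
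$$\Phi X=X-Lq+O_2,\qquad q(\Phi X)=(I-L^*L)q+O_2.\tag{8}$$
Here $O_2$ denotes a quadratic expression in $q$ whose coefficients are analytic in $X$. On $\mathcal D$ we have $0\preceq L^*L\preceq I$, because $\overline{|\mu+\beta\circ X_i|^2}=|\lambda|^2$.

For $X\in\mathcal D$ put $S(X)=\ker L_X$. Call $X$ *singular* if $S(X)\ne0$. A pair $\lambda=(\mu,\beta)$ lies in $S(X)$ exactly when there are numbers $\alpha_i$ with
$$B_\beta X_i+\mu=\alpha_iX_i\quad\text{for all }i.\tag{9}$$
Averaging (9) gives $\mu=\overline{\alpha_iX_i}$. Averaging its inner product with $X_i$ gives $\bar\alpha=0$. The point $X$ is critical for $\lambda\cdot q$, with Hessian
$$U\longmapsto\frac1n\sum_iU_i^T(B_\beta-\alpha_iI)U_i.\tag{10}$$

**Lemma 6.** Suppose an orbit converges to $X_*\in\mathcal D$, and $\mathcal D$ contains a submanifold through $X_*$ with tangent space $\ker Dq(X_*)$. Then the convergence is geometric. In particular this holds if $X_*$ is nonsingular.

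*Proof.* Both $f$ and $\nabla f$ vanish on the submanifold. The Hessian $LL^*$ of $f$ at $X_*$ is positive definite in the normal directions. Hence $\|\nabla f\|^2\ge cf$ nearby, and (5) holds with $\theta=\frac12$. ∎

Near a singular point $X_*$, split $q=(y,q_S)$ along $S(X_*)^\perp\oplus S(X_*)$. Primes denote values after one application of $\Phi$. In local arguments, $o(1)$ denotes a quantity that becomes uniformly small as the neighborhood of $X_*$ shrinks. By (8), for some $\vartheta<1$,
$$|y'|\le\vartheta|y|+o(1)|q|,\qquad q_S'=q_S+o(1)|q|.\tag{11}$$
An orbit that stays near $X_*$ and always satisfies $|q_S|\le|y|$ therefore converges geometrically. Every other orbit that stays near $X_*$ enters the *slow region* $\{|y|<|q_S|\}$ and remains in it.

## 4. A second-order inequality

**Lemma 7.** Let $k\ge4$ and $n\ge k+40$.

(a) If $\Phi X=X\notin\mathcal D$, there is $U\in\ker Dq(X)$ with $\sum_iU_i^T(B-d_iI)U_i>0$.

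(b) If $X\in\mathcal D$ and $0\ne\lambda\in S(X)$, the Hessian (10) takes both signs on $\ker Dq(X)$.

*Proof.* In (b) it suffices to find a positive value, since $\lambda$ can be replaced by $-\lambda$. Put $x_i=X_i/\sqrt k$ and $r=k-2\ge2$.

**Step 1: a common form.** Define the following data.

| | $\eta$ | $G$ | $s_i$ | $a$ |
|---|---|---|---|---|
| (a) | $1$ | $I-\rho B^{-1}$ | $1-d_i/\rho$ | $b/\sqrt k$ |
| (b) | $0$ | $B_\beta$ | $-\alpha_i$ | $-\mu/\sqrt k$ |

Put $w_i=1-\eta s_i>0$ and $G_i=w_iG+s_iI$. In case (a), $G_i=I-d_iB^{-1}$ and $\bar d=\langle X,CX\rangle/k=\rho$. Equations (1)–(3) and (9) give, in both cases,
$$G_ix_i=a,\quad \bar s=0,\quad\overline{s_ix_i}=a,\quad \bar x=\eta a,\quad \overline{w_ix_i}=0,\quad\operatorname{tr}G\ge\eta m|a|^2.\tag{12}$$
Moreover $\eta G\preceq I$, $\eta|a|\le1$, and $(G,a)\ne0$.

Let $K_i=P_iG_iP_i$ act on the $r$-dimensional space $V\cap x_i^\perp$. Put
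$$K=\bigoplus_iK_i,\qquad T=\{(\sqrt{w_i}\,U_i)_i:U\in\ker Dq\}.$$
It suffices to show that $K$ takes a positive value on $T$. This is immediate in case (b). In case (a) it follows from $B-d_iI\succeq d_i(I-d_iB^{-1})=\rho w_iG_i$.

Suppose instead that $K$ is nonpositive on $T$. In both cases $L$ has a nonzero kernel, by (6) in case (a). So $T$ has codimension at most $2k-3=2r+1$. If $\nu_i$ is the number of positive eigenvalues of $K_i$, it follows that
$$\sum_i\nu_i\le2r+1.\tag{13}$$

**Step 2: trace estimates.** Write $K=K^+-K^-$ for the decomposition into positive and negative parts. Put
$$\Theta=\tfrac1n\operatorname{tr}K^+,\qquad \Pi=\operatorname{tr}G^+,\qquad h_i=a\cdot x_i.$$
By (12),
$$K_i=G_i-x_ia^T-ax_i^T+h_ix_ix_i^T,\qquad \operatorname{tr}K_i=w_i\operatorname{tr}G+ms_i-h_i.$$
Hence $\overline{\operatorname{tr}K_i}\ge r\eta|a|^2$ and $\overline{h_i\operatorname{tr}K_i}\ge r|a|^2$. In particular $\operatorname{tr}K^-\le n\Theta$.

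If $a\ne0$, average $\operatorname{tr}K_i$ against the weights $(1+h_i/|a|)/2\in[0,1]$. This gives the following bound, which is trivial when $a=0$:
$$\Theta\ge\tfrac r2\bigl(|a|+\eta|a|^2\bigr).$$

Let $F$ be the projection onto the positive spectral subspace of $G$. We have $\overline{G_i}=G$ and $h_i\,x_i^TFx_i\ge(h_i-|a|)/2$. Therefore
$$\Theta\ge\overline{\operatorname{tr}(K_iF)}\ge\Pi-2\eta|a|^2+\tfrac12\bigl(\eta|a|^2-|a|\bigr)\ge\Pi-\bigl(|a|+\eta|a|^2\bigr).$$
Combining the two bounds,
$$|a|\le2\Theta/r,\qquad\Pi\le(1+2/r)\Theta.\tag{14}$$
Since $\operatorname{tr}G\ge0$ and $(G,a)\ne0$, this forces $\Theta>0$.

**Step 3: the largest eigenvalues of $K$.** Let $g_1\ge\dots\ge g_m$ be the eigenvalues of $G$. Their negative parts sum to at most $\Pi$. From $w_ig_m+s_i\le h_i$ we get
$$s_i\le|a|+w_i\Pi.\tag{15}$$

If $s_i>0$, then $w_i\le1$. If in addition $\nu_i<r$, interlacing gives $w_ig_{\nu_i+2}+s_i\le0$, so $s_i\le\Pi/(r-\nu_i)$. Use this when $\nu_i<r/2$, and (15) otherwise. For $\nu_i\ge1$ we obtain
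$$s_i^+\le|a|+\min(1,2\nu_i/r)\,\Pi.$$

The $l$-th largest eigenvalue of $K_i$ is at most $w_ig_l+s_i\le g_l^++s_i^+$. When $s_i\le0$, the last inequality uses $\eta G\preceq I$. So any $j\ge1$ positive eigenvalues of $K_i$ have sum at most
$$\Pi+js_i^+\le j(\Pi+|a|)+2\nu_i\Pi/r.$$
By (13) and (14), any $m$ or fewer positive eigenvalues of $K$ have sum at most
$$m(\Pi+|a|)+\frac{2(2r+1)}r\Pi\le\Bigl(r+9+\frac{14}r+\frac4{r^2}\Bigr)\Theta\le(k+15)\Theta.\tag{16}$$

**Step 4: $w_i\ge\frac14$.** Only case (a) needs proof. There $G_i\preceq I$, so (13) gives $\Theta\le(2r+1)/n$. By (14), $\Pi\le2$ and $|a|\le5/n\le\frac14$. Now (15) gives $1-w_i\le\frac14+2w_i$, as required.

**Step 5: the mean constraints cost little trace.** The second largest eigenvalue of $\sum_iw_i^{-1}x_ix_i^T$ is at most half its trace. Also $\sum_iw_i^{-1}\ge n$, since $\bar w=1$. Hence on some hyperplane $V_0\subset V$,
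$$\sum_iw_i^{-1}|P_iv|^2\ge\tfrac n2|v|^2.$$

Let $Q$ be the orthogonal projection onto $\{(w_i^{-1/2}P_iv)_i:v\in V_0\}$. It has rank $r$, and its $i$-th diagonal block has norm at most $2/(nw_i)\le8/n$. Since $K^\pm$ are block diagonal, $\operatorname{tr}(QK^\pm)\le8\Theta$.

Put $\hat K=(I-Q)K(I-Q)$, and let $E$ be the projection onto the positive spectral subspace of $K$. Then
$$\begin{aligned}\operatorname{tr}\hat K^+\ge\operatorname{tr}(\hat KE)&=\operatorname{tr}K^+-2\operatorname{tr}(QK^+)+\operatorname{tr}(KQEQ)\\&\ge n\Theta-2\operatorname{tr}(QK^+)-\operatorname{tr}(QK^-)\ge(n-24)\Theta.\end{aligned}$$

Every $U\in\ker Dq$ satisfies $\sum_iU_i=0$. So $T\subset\ker Q$, with codimension at most $2r+1-r=m$. Thus $\hat K$ has at most $m$ positive eigenvalues. Interlacing and (16) give $n-24\le k+15$, which contradicts $n\ge k+40$. ∎

## 5. Coprime shapes

**Lemma 8.** If $\gcd(n,k)=1$, then $\dim S(X)\le1$ for every $X\in\mathcal D$.

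*Proof.* A rank-one matrix in $\mathcal D$ has all entries $\pm1$, which forces $n$ and $k$ to be even. So $\operatorname{rank}X\ge2$.

For an element of $S(X)$, put $A_\alpha=H_n\operatorname{diag}(\alpha)H_n$, where $H_n$ is the centering projection on $\mathbb R^n$. Equation (9) gives
$$A_\alpha X=XB_\beta.\tag{17}$$
If $\beta=0$, then $\alpha_iX_i=\mu$ for all $i$, and $\operatorname{rank}X\ge2$ forces $\mu=0$. If $\alpha=0$, then $\mu=0$ and the columns $\beta_jX_{\cdot j}$ are all equal, which similarly forces $\beta=0$. So the linear maps $\lambda\mapsto\alpha$ and $\lambda\mapsto\beta$ are injective on $S(X)$.

Suppose $S(X)$ contains two independent elements, with vectors $\alpha,\beta$ and $\alpha',\beta'$. Partition the rows into classes by the value $\xi=(\alpha_i,\alpha_i')$, and the columns by the value $\xi=(\beta_j,\beta_j')$. Let the class sizes be $n_\xi$ and $k_\xi$. There is more than one row class. Decompose
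$$\mathbf 1_n^\perp=W\oplus\bigoplus_\xi W_\xi,\qquad V=W'\oplus\bigoplus_\xi W'_\xi .$$
Here $W,W'$ consist of the zero-sum vectors that are constant on classes. The spaces $W_\xi,W'_\xi$ consist of the zero-sum vectors supported on class $\xi$. On these, the pairs $(A_\alpha,A_{\alpha'})$ and $(B_\beta,B_{\beta'})$ act by the pair of scalars $\xi$.

A direct computation gives
$$[A_\alpha,A_{\alpha'}]=\tfrac1n(\alpha'\alpha^T-\alpha\alpha'^T).$$
This skew operator has as its range the plane $\Lambda=\operatorname{span}(\alpha,\alpha')$.

The smallest subspace that contains $\Lambda$ and is invariant under $A_\alpha,A_{\alpha'}$ is $W$. Indeed, after adjoining the constants, such a subspace is closed under entrywise multiplication by $\alpha$ and $\alpha'$. It therefore contains every function of the class. The same statements hold for columns.

By (17), $XX^T$ commutes with $A_\alpha$ and $A_{\alpha'}$. So it preserves $\Lambda$ and commutes there with a quarter-turn. Being symmetric, it is a scalar $c\ge0$ on $\Lambda$, and hence on $W$. Likewise $X^TX$ is scalar on $W'$.

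By (17) again, $X$ and $X^T$ intertwine the two commutators. Thus $XW'\subset W$ and $X^TW\subset W'$, and the two scalars agree. It also follows that $XW'_\xi\subset W_\xi$. Let $\omega_\xi$ be the squared Frobenius norm of this last block. It is zero unless $\xi$ labels both a row class and a column class.

Summing the diagonal of $XX^T$ over a row class gives $kn_\xi=c(1-n_\xi/n)+\omega_\xi$. The same computation applies to $X^TX$. So for row classes and column classes respectively,
$$\frac{n_\xi}n=\frac{c+\omega_\xi}{nk+c},\qquad\frac{k_\xi}k=\frac{c+\omega_\xi}{nk+c}.$$

If some $\omega_\xi$ is positive, compare the row class and the column class labelled $\xi$. Otherwise compare any row class with any column class. In both cases $n'/n=k'/k$ for integers $n',k'$ with $0<n'<n$. This contradicts coprimality. ∎

## 6. Avoidance, and the proof of Theorem 1

**Lemma 9.** Suppose $n\ge k+3$, $n=k$, or $k=3$. Then preimages under $\Phi$ of null subsets of $\mathcal R$ are null, both in $\mathcal R$ and in $\mathbb R^{n\times k}$.

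*Proof.* The complement of $\mathcal R^\circ$ in $\mathcal R$ is algebraic of codimension at least $n-1\ge2$. So $\mathcal R^\circ$ is connected and has full measure. The same holds for the matrices in $\mathcal C$ with no constant row, and hence for the domain of $\Phi$ in $\mathbb R^{n\times k}$. By analyticity it suffices to find one point at which $D(\Phi|_{\mathcal R})$ is invertible, for then $\Phi$ is a submersion almost everywhere.

There is an $X\in\mathcal D$ of rank $k-1$. Take the matrix $kH/\sqrt{k-1}$, the $N\times k$ matrix $\sqrt2\cos(2\pi i/N+2\pi j/k)$ with $N\ge3$, or the first stacked on the second.

At such an $X$, the derivative is the orthogonal projection onto $T_X\mathcal C$ followed by that onto $T_X\mathcal R$. A vector $U\in T_X\mathcal R$ in its kernel is normal to $\mathcal C$. So $U_{ij}=\mu_j+\beta_jX_{ij}$ with $\mu,\beta\in\mathbb R^k$. Zero row sums force $\mu\in V$ and $\beta=c\mathbf 1$. Then $U_i\cdot X_i=0$ gives $X\mu=-ck\mathbf 1$, so $c=0$ and $\mu=0$. ∎

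We shall use a consequence of Lebesgue's density theorem. If every point of a Borel set is the vertex of a nonempty open cone disjoint from the set, then the set is null.

**Lemma 10.** Under the hypotheses of Lemma 7, every fixed point $X_*\notin\mathcal D$ has a neighborhood in which only a null set of orbits stays forever.

*Proof.* Let $P^{(j)}$ be the projection orthogonal to $\mathbf 1$ and to column $j$ of $X_*$. Differentiating $C$ and $R$ gives, for tangent vectors $U,W$,
$$\sum_id_i\,W_i\cdot(D\Phi\,U)_i=\sum_je_j^{-1}\,P^{(j)}W_{\cdot j}\cdot P^{(j)}U_{\cdot j}.$$
So $D\Phi$ is self-adjoint and positive semidefinite for the inner product weighted by $d_i$. For $W=U\in\ker Dq$, the right side is $\sum_iU_i^TBU_i$. By Lemma 7(a), $D\Phi$ has an eigenvalue greater than 1.

In a small coordinate ball, split the difference of two orbits as $\xi_1+\xi_2$, according to the eigenvalues greater than 1 and those at most 1. The condition $|\xi_2|<|\xi_1|$ is preserved, and it forces $|\xi_1|$ to grow geometrically. So two orbits that stay in the ball cannot satisfy it, and the cone criterion applies. ∎

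At a point of $\mathcal D$, the derivative $D\Phi$ has no eigenvalue greater than 1, so this argument fails. We use instead an instability whose size is proportional to the residual.

**Lemma 11.** Let $X_*\in\mathcal D$ and $S(X_*)=\mathbb R\lambda$, where $|\lambda|=1$. Suppose the Hessian of $q_0=\lambda\cdot q$ takes both signs on $\ker Dq(X_*)$. Then $X_*$ has a neighborhood in which only a null set of orbits stays forever and converges non-geometrically.

*Proof.* By stability, we may assume that all orbits in the neighborhood converge to points of $\mathcal D$. By (11), a non-geometric orbit eventually stays in $\{|y|<q_0\}$ or in $\{|y|<-q_0\}$. These cases are exchanged by replacing $\lambda$ with $-\lambda$.

We use this lemma only for the shapes in Lemma 9, and assume such a shape. It then suffices to show that the following forward-invariant set $\mathcal N$ is null: the points with $|y|<q_0$ whose orbits stay in the neighborhood and converge non-geometrically.

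**Step 1: a normal form.** The set $M=\{y=0\}$ is an analytic manifold near $X_*$, with tangent space $\ker Dq(X_*)$. Choose analytic coordinates $u$ on $M$, centered and orthonormal at $X_*$. Extend them by nearest-point projection onto $M$. We work in a small ball in the coordinates $(y,u)$.

Let $p(u)=q_0|_M$, let $v(u)$ be its gradient on $M$, and let $\mathsf H$ be its Hessian at 0. Since $dq_0(X_*)=0$, we can write $q_0=p+c\cdot y$ with $c$ analytic and $c(0)=0$. On $M$, the derivative $Du$ kills the gradients of the components of $y$ and sends $\nabla q_0$ to $v$. So (8) becomes
$$u'=u-(p+c\cdot y)v+O_2,\qquad y'=\Gamma y+p\,\ell.\tag{18}$$
Here $O_2$ is quadratic in $(y,p)$, all coefficients are analytic, $\|\Gamma(0)\|_{\rm op}\le\vartheta<1$, and $\ell(0)=0$.

Split vectors in $u$-space as $\xi_1+\xi_2$, along the negative and nonnegative spectral subspaces of $\mathsf H$. The first subspace is nonzero, and $\mathsf H\preceq-\gamma I$ on it for some $\gamma>0$.

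**Step 2: two bounds on $\mathcal N$.** On $\mathcal N$ we have $q_0=(1+o(1))p$, so $p>0$ and $|y|\le2p$. Łojasiewicz's inequality gives $p=o(1)|v|$. Thus $u'-u=-p\,(v+o(1)|v|)$, and so
$$v'=v-p\,(\mathsf Hv+o(1)|v|),\qquad p'=p-(1+o(1))\,p|v|^2.\tag{19}$$
By Lemma 6, the limit of an orbit in $\mathcal N$ is singular. Hence $p\to0$ and $v\to0$ along the orbit.

For a fixed large constant $C_0$, (19) shows that $|v|^2-C_0p$ is nondecreasing. It tends to 0, so it is never positive.

Next let $\epsilon$ bound the $o(1)$ terms in (19), and put $\kappa=4\epsilon/\gamma\le1$. One step increases $|v_1|-\kappa|v_2|$ by at least $p(\gamma|v_1|-2\epsilon|v|)$. This increment is nonnegative whenever $|v_1|>\kappa|v_2|$, since then $|v|\le2|v_1|/\kappa$. As $v\to0$, that inequality can never hold. We have shown that
$$|v|=O(\sqrt p),\qquad |v_1|=o(1)\sqrt p\qquad\text{on }\mathcal N.\tag{20}$$

**Step 3: an invariant cone.** Suppose $(y,u)$ and $(y+\zeta,u+\xi)$ both lie in $\mathcal N$. Write $p=p(u)$, and suppose that
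$$|\xi_2|<|\xi_1|,\qquad|\zeta|<\sqrt p\,|\xi_1|.\tag{21}$$

Since $Dv=\mathsf H+o(1)$, the values of $v_1$ at the two points differ by at least $\gamma|\xi_1|/2$. Let $p_*$ be the larger of the two values of $p$. By (20), $|\xi|=o(1)\sqrt{p_*}$. On the segment joining the points, $|v|=O(\sqrt{p_*})$, so the function $p$ varies there by only $o(1)p_*$. In particular,
$$|\xi|=o(1)\sqrt p.\tag{22}$$

On this segment we have $|y|=O(p)$ and $v=v_2(u)+o(1)\sqrt p$. Differentiating (18) there gives
$$\partial_uu'=I-p\mathsf H-v_2(u)v_2(u)^T+o(1)p,\qquad \partial_yu'=o(1)\sqrt p,$$
$$\partial_uy'=o(1)\sqrt p,\qquad \partial_yy'=\Gamma(0)+o(1).$$

The operator $I-p\mathsf H-v_2v_2^T$ preserves the splitting. It expands the first summand by a factor of at least $1+\gamma p$, and it has norm at most 1 on the second. Integrating along the segment gives
$$|\xi_1'|\ge\bigl(1+(\gamma-o(1))p\bigr)|\xi_1|,\qquad|\xi_2'|\le(1+o(1)p)|\xi_1|,\qquad|\zeta'|\le(\vartheta+o(1))\sqrt p\,|\xi_1|.$$

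Since $p'=(1+o(1))p$, condition (21) persists forever, and $|\xi_1|>0$ is nondecreasing. This contradicts (22), because $p\to0$. So at each point of $\mathcal N$ the cone (21) misses $\mathcal N$, and $\mathcal N$ is null. ∎

**Proof of Theorem 1.** The case $k=3$ follows from Theorem 2, so let $k\ge4$. Every orbit in $\mathcal R^\circ$ converges to a fixed point of $\Phi$. Cover the fixed points outside $\mathcal D$ by countably many of the neighborhoods from Lemma 10. An orbit converging to such a point eventually lies in one of the corresponding null sets. By Lemma 9, almost every orbit converges to a point of $\mathcal D$.

Now let $\gcd(n,k)=1$. Convergence to a nonsingular point is geometric by Lemma 6. Every singular point satisfies the hypotheses of Lemma 11, by Lemmas 7(b) and 8. The same covering argument shows that the non-geometric orbits form a null set.

Finally, $R$ is a submersion onto $\mathcal R$. So these conclusions hold for almost every $X^{(0)}$. ∎

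Without coprimality, the proof shows that for $n\ge k+40$ almost every orbit either converges geometrically or has a limit with $\dim S\ge2$.

## 7. Three columns

Let $k=3$, and identify $V$ with $\mathbb C$. Write $X_i/\sqrt3=z_i=e^{\mathrm i\theta_i}$ and $\zeta_l=\frac1n\sum_iz_i^l$. Up to a linear isomorphism, $q=(\zeta_1,\zeta_2)$.

By (2), $\Phi$ applies the same map
$$\phi(z)=\frac{B(z-\zeta_1)}{|B(z-\zeta_1)|}$$
to every row. Since $|\zeta_1|<1$, this is a diffeomorphism of the circle. So distinct rows stay distinct, and equal rows stay equal.

**Proof of Theorem 2.** Three distinct points of a circle are not collinear, so $X^{(1)}\in\mathcal R^\circ$. For $X\in\mathcal R^\circ$ and $z=e^{\mathrm i\theta}$, write
$$g(\theta)=\tfrac12(z-\zeta_1)\cdot B(z-\zeta_1)=\tau|z-\zeta_1|^2+\operatorname{Re}\bigl[\gamma(z-\zeta_1)^2\bigr].$$
Here $\tau=\frac12\overline{e^{-1}}$ and $|\gamma|<\tau$. In this section primes denote derivatives in $\theta$. Wherever the denominator below is positive,
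$$\phi(\theta)=\theta+\arctan\frac{g'(\theta)}{z\cdot B(z-\zeta_1)}.\tag{23}$$

The average of $g(\theta_i)$ is $\bar e/2$, and the average of $|z_i-\zeta_1|^2$ is $\overline{e^2}$. Hence
$$\operatorname{Re}\bigl[\gamma(\zeta_2-\zeta_1^2)\bigr]=\tfrac12\bigl(\bar e-\overline{e^{-1}}\;\overline{e^2}\bigr)\le0,$$
with equality only if $e$ is constant.

Put $\kappa_{ij}=\frac12(g'(\theta_i)-g'(\theta_j))\cot\frac{\theta_i-\theta_j}2$, interpreted as $g''(\theta_i)$ when $z_i=z_j$. A term $\operatorname{Re}(cz)$ of $g$ contributes $-\frac12\operatorname{Re}[c(z_i+z_j)]$ to $\kappa_{ij}$. A term $\operatorname{Re}(cz^2)$ contributes $-\operatorname{Re}[c(z_i+z_j)^2]$. Summing gives
$$\sum_{i\ne j}\kappa_{ij}=2n(n-1)\bigl(\tau|\zeta_1|^2-\operatorname{Re}[\gamma\zeta_1^2]\bigr)-2n(n-2)\operatorname{Re}\bigl[\gamma(\zeta_2-\zeta_1^2)\bigr]\ge0,\tag{24}$$
with equality only on $\mathcal D$.

*The limit $X_*$ of the $\Phi$-orbit lies in $\mathcal D$.* At $X_*$, every $g'(\theta_i)$ vanishes. If $X_*\notin\mathcal D$, then (24) gives $i\ne j$ with $z_i=z_j$ and $g''(\theta_i)>0$. By (23), $\phi'(\theta_i)>1$. The circle maps along the orbit converge to $\phi$ in $C^1$. So the positive distance between rows $i$ and $j$ eventually increases, which is impossible because it tends to 0.

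*The rows of $X_*$ are distinct.* Near $\mathcal D$, (23) gives $\phi(\theta)=\theta+g'(\theta)+O(|q|^2)$ with $g'=O(|q|)$, both estimates holding in $C^1$. By the addition formula for the sine, one step changes $\log|z_i-z_j|$ by $\kappa_{ij}+O(|q|^2)$, uniformly in $z_i\ne z_j$.

By (24), the sum $\sum_{i\ne j}\log|z_i-z_j|$ therefore decreases by at most $O(f)$ per step. Since $f$ is summable along the orbit, this sum stays bounded below. So no two rows merge.

*Lemma 6 applies.* A nonzero element of $S(X_*)$ gives, through (9), a nonconstant trigonometric polynomial of degree at most 2 that is critical at every $\theta_i$. Such a polynomial has at most four critical points. So $X_*$ is nonsingular when $n\ge5$.

For $n=3,4$, the equations $\zeta_1=\zeta_2=0$ and Newton's identities force the $z_i$ to form a regular polygon. For $n=4$ this also uses $\sum_i1/z_i=0$. A vector of angle variations in $\ker Dq$ then has vanishing discrete Fourier coefficients at $\pm1,\pm2$, so it is constant. Thus $\ker Dq$ is the tangent space to the circle of rotated polygons, which lies in $\mathcal D$. ∎

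**Proof of Proposition 5.** On $\mathcal D$,
$$\sum_i\bigl|1+z_i/z_1+(z_i/z_1)^2\bigr|^2=3n.$$
If $z_1=z_2$, the first two terms contribute 18. This proves (a). When $n=6$, it forces each remaining $z_i/z_1$ to be a primitive cube root of unity.

For (b), let $\omega=e^{2\pi\mathrm i/3}$. Start near $(1,1,\omega,\omega,\omega^2,\omega^2)$, with $z_1=z_2$ and $z_3\ne z_4$. By stability the orbit converges to a nearby $X_*\in\mathcal D$, at which necessarily $z_3=z_4$. But $\log|z_3-z_4|$ changes by $O(|q|)$ per step. So $\sum|q|=\infty$, and the convergence is not geometric.

The slow region of $X_*$ therefore contains points arbitrarily close to $X_*$, and it is open. By stability and (11), orbits that start in it sufficiently near $X_*$ multiply $|q_S|$ by at least $1-o(1)$ at every step. Their rates are at least $1-o(1)$. ∎

## 8. Gaussian arrays

Let $\sigma(X)=\min_{|\lambda|=1}\|L_X\lambda\|$.

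**Lemma 12.** There are absolute constants $\varepsilon_0,C_1>0$ with the following property. If $f(X)\le\varepsilon_0$ and $\sigma(X)\ge\frac13$, then the orbit of $X$ converges to a point of $\mathcal D$ with rate at most $1-\sigma(X)^2+C_1\sqrt{f(X)}$.

*Proof.* Changing $X_i$ by $\delta_i$ changes $P_i$ by at most $|\delta_i|/\sqrt k$ in operator norm. It follows from the formula for $L$ that $\sigma$ is 3-Lipschitz. So $\sigma\ge\frac16$ within distance $\frac1{18}$ of $X$.

While the orbit stays in that ball, (4), (6) and (7) give (5) with $F_t=f(\Phi^tX)$, $\theta=\frac12$, and absolute constants. For small $\varepsilon_0$, the orbit therefore never leaves the ball. It converges to some $X_*\in\mathcal D$ with $\|X_*-X\|=O(\sqrt{f(X)})$. By (8), its rate is at most $1-\sigma(X_*)^2$. ∎

**Proof of Theorem 3.** The rows of $X=X^{(1)}$ are independent and uniform on the sphere of radius $\sqrt k$ in $V$. Each moment of an entry is bounded uniformly in $k$. Hence $\mathbb E|q(X)|^2=O(k/n)$.

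By Lemma 12, it suffices to find an odd iterate at which
$$f=o_P(1),\qquad\sigma^2=\frac{k-2}{k+1}+o_P(1).\tag{25}$$
By passing to subsequences, we may assume that $k/n\to0$ or that $k/n$ is bounded below.

**Case 1: $k/n\to0$.** We have $f(X)=o_P(1)$. The operator $L^*L$ is the average of independent operators $M_i$ satisfying
$$\lambda^TM_i\lambda=|P_i(\mu+\beta\circ X_i)|^2\le\sum_j(\mu_j+\beta_jX_{ij})^2.$$
So $\|M_i\|_F^2\le\sum_j(1+X_{ij}^2)^2$, which gives $\mathbb E\|L^*L-\mathbb EM_1\|_F^2=O(k/n)$.

For a uniform unit vector $x\in V$ and $\beta\in V$,
$$\mathbb E|B_\beta x|^2=\frac{\operatorname{tr}B_\beta^2}m,\qquad \mathbb E(x^TB_\beta x)^2=\frac{2\operatorname{tr}B_\beta^2}{m(m+2)}.$$
The cross terms between $\mu$ and $\beta$ vanish by the symmetry $x\mapsto-x$. By (1),
$$\lambda^T(\mathbb EM_1)\lambda=\frac{k-2}{k-1}|\mu|^2+\frac{k-2}{k+1}|\beta|^2.$$
Thus (25) holds at $X$.

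**Case 2: $k\ge cn$.** We show that (25) holds at $X'=\Phi X$. Let $J$ be the all-ones matrix. Second, fourth and eighth moment bounds give, respectively,
$$|q(X)|=O_P(1),\qquad\|q(X)\|_\infty=o_P(1),\qquad\max_{i,j}|X_{ij}|=O_P(n^{1/4}).$$

Let $W$ be either $X$ or $X\circ X-J$. Its rows are independent and centered, and their covariance is a bounded multiple of $H$. Therefore
$$\mathbb E\|W\|_{\rm op}^4\le\sum_{i,l}\mathbb E(W_i\cdot W_l)^2=O(n^3),\qquad\text{so}\quad\|W\|_{\rm op}=o_P(n).\tag{26}$$

Put $Y=CX$. Its vector of row means, and its vector of row mean squares minus one, are
$$\tfrac1kH_nX(e^{-1}-\mathbf 1),\qquad \tfrac1kH_n\bigl[(X\circ X-J)(e^{-2}-\mathbf 1)-2X(b\circ e^{-2})\bigr].$$
These formulas use the fact that both vectors sum to zero. By (26), both have Euclidean norm $o_P(1)$. Hence $f(X')\le\frac12\|X'-Y\|^2=o_P(1)$.

The same estimates give $\|X'-X\|_F=O_P(\sqrt n)$ and $\max_{i,j}|X'_{ij}|=O_P(n^{1/4})$. Thus $\|X'\circ X'-X\circ X\|_F=O_P(n^{3/4})$. So $X'$ and $X'\circ X'-J$ also have operator norm $o_P(n)$. Finally, uniformly in $\lambda$,
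$$\begin{aligned}\|L_{X'}\lambda\|^2&=\frac1n\sum_{i,j}(\mu_j+\beta_jX'_{ij})^2-\frac{|X'\beta|^2+|X'\mu+(X'\circ X'-J)\beta|^2}{nk}\\&=(1+o_P(1))|\lambda|^2.\end{aligned}$$
Since $k\to\infty$, this proves (25). ∎
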